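\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\FF}{\mathsf F}
\newcommand{\PP}{\mathsf P}
\newcommand{\YY}{\mathcal Y}
\newcommand{\wt}{\mathsf w}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\Coeff}{\operatorname{Coeff}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Higgs bundles on curves:\\ Total Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
The sum of the Betti numbers of the moduli space of stable Higgs
bundles of coprime rank and degree is calculated in closed form, for
every rank and every genus $g\geq 1$. The answer is an equality of two
infinite products after an explicit change of variables, with exponents
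given by Chebyshev polynomials in $g$. The same equality holds for Higgs
fields with values in any line bundle of degree greater than $2g-2$, and
only the change of variables depends upon the line bundle. For $g\geq 2$,
the resulting series satisfies an algebraic differential equation but no
linear one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Higgs bundles}
Let $C$ be a nonsingular complex projective curve of genus $g\geq 1$.
Let $L$ be either the canonical bundle $\omega_C$ or a line bundle of
degree greater than $2g-2$. We write
$$\deg(L)=2g-2+\ell\,, \qquad \ell\geq 0\,.$$
An {\em $L$-twisted Higgs bundle} is a vector bundle $E$ on $C$ together
with a map $E\rightarrow E\otimes L$. For coprime integers $n\geq 1$ and
$d$, the moduli space $M^L_{n,d}$ of stable $L$-twisted Higgs bundles of
rank $n$ and degree $d$ is a nonsingular quasi-projective variety
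\cite{Hit,Nit}. If $L=\omega_C$, the moduli space is diffeomorphic to the
twisted $\mathrm{GL}_n$ character variety of $C$.

We study the {\em total Betti number}
$$B_n=\dim H^*(M^L_{n,d},\mathbb Q)\,.$$
By the results recalled next, $B_n$ depends only upon $n$, $g$, and $\ell$.

\subsection{Betti numbers}\label{known}
For $L=\omega_C$, the Betti numbers were found by Hitchin \cite{Hit} in
rank 2, by Gothen \cite{Got} in rank 3, and by Garc\'ia-Prada, Heinloth,
and Schmitt \cite{GHS} in rank 4. In arbitrary rank, they are encoded in
a sum over all partitions.

Let $a$ and $l$ denote the arm and leg lengths of a box of a partition
$\lambda$. Define
$$\Omega(Q)=\sum_\lambda Q^{|\lambda|}\prod_{\square\in\lambda}
(-q_1^{a}q_2^{l})^{\ell}\,
\frac{\prod_{i=1}^g (q_1^{a}-\alpha_i^{-1}q_2^{l+1})(q_1^{a+1}-\alpha_i q_2^{l})}
{(q_1^{a}-q_2^{l+1})(q_1^{a+1}-q_2^{l})}\ ,$$
and define rational functions $H_n(q_1,q_2,\alpha_1,\ldots,\alpha_g)$ by
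\begin{equation}\label{defH}
\log\Omega(Q)=\sum_{n,k\geq 1}\frac{Q^{kn}}{k}\,
\frac{H_n(q_1^k,q_2^k,\alpha_1^k,\ldots,\alpha_g^k)}{(q_1^k-1)(1-q_2^k)}\ .
\end{equation}
The following result was conjectured in \cite{HRV,CDP,Moz}. It is proven
by Mellit \cite{Mel} for $\ell=0$ and by Mozgovoy and O'Gorman \cite{MO}
for $\ell>0$, building on the point counts of \cite{Sch,MS}.\footnote{The
main results of \cite{Mel,MO} count points over finite fields. The
Poincar\'e polynomial is read from the count by the purity of the
cohomology, see \cite{Sch,MS}.}

\vspace{10pt}
\noindent{\bf Theorem.}
{\em $H_n$ is a Laurent polynomial in $q_1,q_2,\alpha_1,\ldots,\alpha_g$.
Up to multiplication by a power of $y$,}
$$\sum_i \dim H^i_c(M^L_{n,d},\mathbb Q)\, y^i
=(-1)^{\ell n}\,H_n(y^2,1,-y,\ldots,-y)\,.$$
\vspace{2pt}

By Poincar\'e duality,
\begin{equation}\label{BH}
B_n=(-1)^{\ell n}\,H_n(1,1,-1,\ldots,-1)\,.
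\end{equation}
Formula \eqref{BH} determines $B_n$, but cannot be evaluated term by term.
At the point in question, the summand of $\Omega$ indexed by $\lambda$ has
a pole of order $2|\lambda|$. The number $B_n$ is what remains after
cancellations among all partitions of size at most $n$.

Closed evaluations in all ranks are known for two signed counts on the
$\mathrm{PGL}_n$ moduli space: the Euler characteristic \cite{HRV} and the
$y$-genus \cite{GH}. The unsigned Betti numbers in large rank are
considered by Hausel and Rodriguez-Villegas in \cite{HRV2}. To our
knowledge, no closed formula for $B_n$ valid in all ranks has been found
or conjectured in any genus $g\geq 2$. We provide such a formula here.
The results concern the sum of the Betti numbers. We do not obtain a new
formula for the individual Betti numbers.

\subsection{Product formulas}
The total Betti numbers are assembled in the product
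$$\PP(Q)=\prod_{n\geq 1}\left(\frac{1+Q^n}{1-Q^n}\right)^{n^2B_n}.$$
Let $T_m$ be the Chebyshev polynomial, $T_m(\cosh u)=\cosh(mu)$. Define
positive integers $c_m$ by
\begin{equation}\label{gamma}
\gamma(p)=\sum_{m\geq 1}c_m\,p^m=\frac{p\,(1+p)}{(1-p)(1-2gp+p^2)}\ .
\end{equation}
The first values are $c_1=1$, $c_2=2g+2$, and $c_3=(2g+1)^2$. Since
$$1+2\sum_{m\geq 1}T_m(g)\,p^m=\frac{1-p^2}{1-2gp+p^2}
=\frac{1+p}{1-p}+2(g-1)\,\gamma(p)\,,$$
we have
\begin{equation}\label{cheb}
T_m(g)=1+(g-1)\,c_m\,.
\end{equation}
Two infinite products, depending only upon the genus, will appear:
$$\Phi(p)=\prod_{m\geq 1}(1+p^m)^{4(g-1)T_m(g)}\,,\qquad
\Psi(p)=\prod_{m\geq 1}\left(\frac{1+p^m}{1-p^m}\right)^{c_m}.$$

\begin{thm}\label{main}
For $L=\omega_C$, we have
$$\PP(Q)=\Psi(p)^4\qquad\text{where}\qquad Q=\frac{p}{4^{g-1}\,\Phi(p)}\ .$$
\end{thm}

In genus 1, we have $Q=p$ and $c_m=m^2$. Theorem \ref{main} then gives
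$B_n=4$, as required by the isomorphism
$M^{\omega_C}_{n,d}\cong C\times\C$.

For general $L$, the line bundle enters through the single integer
$$N=\ell\,(2g-2+\ell)\,.$$

\begin{thm}\label{twisted}
For all $\ell\geq 0$, we have
$$\PP(Q)=\Psi(p)^4\qquad\text{where}\qquad
Q=\frac{p}{4^{g-1}\,\Phi(p)\,\Psi(p)^{2N}}\ .$$
Equivalently, with $\mu$ the M\"obius function,
\begin{equation}\label{lagrange}
B_n=\frac{4}{n^3}\sum_{\substack{k\mid n\\ n/k\ \mathrm{odd}}}
\mu\Big(\frac nk\Big)\,
\Coeff_{p^k}\left[\big(4^{g-1}\Phi\,\Psi^{2N}\big)^k
\sum_{m\geq 1}\frac{m\,c_m\,p^m}{1-p^{2m}}\right].
\end{equation}
\end{thm}

For example, \eqref{lagrange} yields
$$B_1=4^g\,,\qquad B_2=4^{2g-2}\,(4g^2-2g+2+4N)\,,$$
and, for $L=\omega_C$,
$$B_3=\frac{4^{3g-2}\,(72g^4-72g^3+54g^2-42g+16)-4^g}{27}\ .$$
For $g=2$ and $L=\omega_C$, after the factor $16$ contributed by the
Jacobian is removed, the values are
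$$\begin{array}{c|ccccc}
n&1&2&3&4&5\\ \hline
B_n/16&1&14&429&19072&1048875
\end{array}\ .$$
The entries 14 and 429 agree with the calculations of \cite{Hit} and
\cite{Got}.

Our last result describes the nature of the series $\PP$.

\begin{thm}\label{nature}
For $g\geq 2$ and $\ell\geq 0$, the series $\PP(Q)$ satisfies a nontrivial
algebraic differential equation, but no nontrivial linear differential
equation with coefficients in $\C[Q]$. In particular, $\PP(Q)$ is not an
algebraic function.
\end{thm}

\subsection{Methods}
The Theorem of Section \ref{known} is the only geometric input.

In Section \ref{hooks}, we restrict $\Omega$ to the locus $q_1q_2=1$,
where arms and legs combine into hook lengths. Calculating a quantity
which is independent of the torus weights on this locus is a standard
device for the Hilbert scheme of points of the plane, see \cite{NO} and
\cite[Section 4]{PaPi}.

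In Section \ref{fact}, the limit $q_1\rightarrow 1$ is expressed in terms
of the solution of a functional equation. The equation comes from adding
a box to a partition. The argument is a form of the Dyson--Schwinger
equations of Nekrasov \cite{Nek}, see also \cite{BGG}.

The functional equation is solved in Section \ref{solve}. It has the shape
of the saddle point equation of the $O(2g)$ model on random planar maps
\cite{Kos}, and the idea of solving such equations by elliptic functions
is taken from Eynard and Kristjansen \cite{EK}. The Theorems are deduced
in Section \ref{final}.

For a curve of genus 0, the corresponding limit was studied by matrix
model methods in \cite{CGMPS}. The change of variables there is algebraic.

\section{Reduction to hook lengths}\label{hooks}

\subsection{Specialization}
Let $q=e^\epsilon$ for small $\epsilon>0$, and let
$$f=g-1+\ell\,.$$
Then $f^2=(g-1)^2+N$. For the box of $\lambda$ in row $i$ and column $j$,
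let $\operatorname{ct}=j-i$ be the content and $h=a+l+1$ the hook length.
Define
$$\wt(\lambda)=\prod_{\square\in\lambda}q^{f\operatorname{ct}}\,
\frac{(q^{h/2}+q^{-h/2})^{2g}}{(q^{h/2}-q^{-h/2})^{2}}\ ,\qquad
\ZZ(Q)=\sum_\lambda \wt(\lambda)\,Q^{|\lambda|}\,.$$
For both choices of sign,
$$(q^{a}\pm q^{-l-1})(q^{a+1}\pm q^{-l})=q^{a-l}\,(q^{h/2}\pm q^{-h/2})^2\,.$$
The sum of $a-l$ over the boxes of $\lambda$ equals the sum of the
contents. Hence,
\begin{equation}\label{spec}
\ZZ(Q)=\Omega\big((-1)^\ell Q\big)\Big|_{q_1=q,\ q_2=q^{-1},\
\alpha_1=\cdots=\alpha_g=-1}\ .
\end{equation}

\subsection{The leading term}
All limits of power series in $Q$ are taken coefficient by coefficient.
We write
$$\delta=Q\frac{d}{dQ}\ .$$

\begin{prop}\label{lead}
The limit $\FF(Q)=\lim_{\epsilon\rightarrow 0}\epsilon^2\log\ZZ(Q)$
exists and satisfies
$$\delta^2\FF=\frac12\log\PP\,.$$
\end{prop}

\begin{proof}
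Since $H_n$ is a Laurent polynomial, equations \eqref{defH} and
\eqref{spec} show that the limit exists and equals
$$\FF=\sum_{n,k\geq 1}\frac{(-1)^{\ell kn}\,Q^{kn}}{k^3}\,
H_n\big(1,1,(-1)^k,\ldots,(-1)^k\big)\,.$$
If all $\alpha_i$ are set to 1, the denominators in $\Omega$ cancel since
$g\geq 1$. By \eqref{defH} and induction on $n$, the Laurent polynomial
$H_n(q_1,q_2,1,\ldots,1)$ is then divisible by $(q_1-1)(1-q_2)$. The terms
with $k$ even therefore vanish. By \eqref{BH},
\begin{equation}\label{FB}
\FF=\sum_{n\geq 1}B_n\sum_{k\ \mathrm{odd}}\frac{Q^{kn}}{k^3}\ .
\end{equation}
Applying $\delta^2$ yields the result.
\end{proof}

\section{Factorization}\label{fact}

\subsection{Corners}
Let $\Add(\lambda)$ and $\Rem(\lambda)$ be the sets of contents of the
boxes which can be added to and removed from $\lambda$. The two sets are
disjoint, and the first has one more element than the second. Define
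$$Y_\lambda(X)=\frac{\prod_{i\in\Add(\lambda)}(X-q^i)}
{\prod_{j\in\Rem(\lambda)}(X-q^j)}\ ,\qquad
S(X,X')=\frac{(X-qX')(X-q^{-1}X')}{(X-X')^2}\ .$$
We have $Y_\emptyset=X-1$. If $\lambda^+$ is obtained from $\lambda$ by
adding a box of content $k$, then
\begin{equation}\label{addbox}
Y_{\lambda^+}(X)=Y_\lambda(X)\,S(X,q^k)\,.
\end{equation}
By \eqref{addbox} and induction on $|\lambda|$,
\begin{equation}\label{moments}
\sum_{i\in\Add(\lambda)}i-\sum_{j\in\Rem(\lambda)}j=0\,,\qquad
\sum_{i\in\Add(\lambda)}i^2-\sum_{j\in\Rem(\lambda)}j^2=2|\lambda|\,.
\end{equation}
In particular, $Y_\lambda(0)=-1$.

\begin{lem}\label{residue}
If $\lambda^+$ is obtained from $\lambda$ by adding a box of content $k$,
then
$$\wt(\lambda^+)\Res_{X=q^k}Y_{\lambda^+}(X)
=-\cosh(\epsilon/2)^{2g}\ \wt(\lambda)
\Res_{X=q^k}\frac{X^\ell\,Y_\lambda(-X)^{2g}}{Y_\lambda(X)}\ .$$
\end{lem}

\begin{proof}
The new box has hook length 1. The hook lengths of the other boxes in its
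row and column increase by 1, and the rest are unchanged. The changes
telescope between consecutive corners. As in \cite{Ker}, we obtain
\begin{equation}\label{kerov}
\frac{\prod_{\square\in\lambda^+}v(h)}{\prod_{\square\in\lambda}v(h)}
=v(1)\,\frac{\prod_{i\in\Add(\lambda),\,i\neq k}v(k-i)}
{\prod_{j\in\Rem(\lambda)}v(k-j)}
\end{equation}
for every nowhere vanishing even function $v$ on $\Z\setminus\{0\}$.

Let $X=q^k$, so that
$$\big(q^{(k-i)/2}\pm q^{(i-k)/2}\big)^2=\frac{(X\pm q^i)^2}{Xq^i}\ .$$
By the first equation of \eqref{moments}, the fraction on the right side
of \eqref{kerov} equals
$$\frac{Y_\lambda(-X)^2}{4X}\quad\text{for}\quad v(h)=(q^{h/2}+q^{-h/2})^2\,,$$
and
$$X\,Y'_\lambda(X)^2\quad\text{for}\quad v(h)=(q^{h/2}-q^{-h/2})^2\,.$$
The content of the new box contributes $X^f$. Since $f-g-1=\ell-2$,
$$\frac{\wt(\lambda^+)}{\wt(\lambda)}
=\frac{\cosh(\epsilon/2)^{2g}}{(q^{1/2}-q^{-1/2})^2}\cdot
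\frac{X^{\ell-2}\,Y_\lambda(-X)^{2g}}{Y'_\lambda(X)^2}\ .$$
By \eqref{addbox}, the residue of $Y_{\lambda^+}$ at $X=q^k$ is
$-(q^{1/2}-q^{-1/2})^2X^2\,Y'_\lambda(X)$. The Lemma follows by
multiplying the last two expressions.
\end{proof}

\subsection{The functional equation}
Let
$$R(X_0,X)=\frac{1}{X_0-X}+\frac1X\ .$$
Throughout, $\Gamma$ denotes a positively oriented circle with center 1
and radius less than $\frac12$, with $X_0$ in the exterior. Suppose $y(X)$
is holomorphic on and outside $\Gamma$, the difference $y(X)-X$ is bounded
at infinity, and $y(0)=-1$. Cauchy's formula then gives
\begin{equation}\label{cauchy}
y(X_0)=X_0-1+\frac{1}{2\pi i}\oint_\Gamma R(X_0,X)\,y(X)\,dX\,.
\end{equation}

We define a power series $\YY(X)$ in $Q$, with coefficients holomorphic on
$\C\setminus\{1\}$, by the equation
\begin{equation}\label{feq}
\YY(X_0)=X_0-1-\frac{Q}{2\pi i}\oint_\Gamma R(X_0,X)\,
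\frac{X^\ell\,\YY(-X)^{2g}}{\YY(X)}\,dX\,.
\end{equation}
The constant term $X-1$ is invertible on $\C\setminus\{1\}$, and
\eqref{feq} expresses each further coefficient in terms of the preceding
ones. Hence, \eqref{feq} has a unique solution. The solution does not
depend upon the radius of $\Gamma$.

\subsection{The limit}
For a function $G$ on partitions, let
$$\langle G\rangle=\frac{1}{\ZZ(Q)}\sum_\lambda
G_\lambda\,\wt(\lambda)\,Q^{|\lambda|}\,.$$

\begin{prop}\label{factor}
For all $r\geq 1$ and $e=(e_1,\ldots,e_r)\in\Z^r$,
$$\lim_{\epsilon\rightarrow 0}\ \Big\langle\prod_{s=1}^rY(X_s)^{e_s}\Big\rangle
=\prod_{s=1}^r\YY(X_s)^{e_s}\,.$$
Each coefficient of $Q$ converges uniformly on compact subsets of
$(\C\setminus\{1\})^r$.
\end{prop}

\begin{proof}
We prove the claim for the coefficient of $Q^n$, for all $r$ and $e$ at
once, by induction on $n$. The case $n=0$ is clear.

Let $X_0,X_1,\ldots,X_r$ vary in a compact subset of $\C\setminus\{1\}$,
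and choose $\Gamma$ with the subset in the exterior. For small $\epsilon$
and $|k|\leq n$, the points $q^k$ lie inside $\Gamma$, while the points
$-q^k$ and $q^{\pm1}X_s$ lie outside. Let
$$G_\lambda=\prod_{s=1}^rY_\lambda(X_s)^{e_s}\,.$$

For a partition $\lambda^+$ of size at most $n$, formula \eqref{cauchy}
expresses $Y_{\lambda^+}(X_0)-X_0+1$ as a sum of residues indexed by the
removable boxes of $\lambda^+$. Multiply by
$G_{\lambda^+}\wt(\lambda^+)Q^{|\lambda^+|}$ and sum over $\lambda^+$.
The result is a sum over pairs $\lambda\subset\lambda^+$ which differ by
one box. We apply \eqref{addbox} and Lemma \ref{residue} to each pair and
collect the terms with fixed $\lambda$. The addable boxes of $\lambda$
correspond to the poles of $1/Y_\lambda$. Therefore, modulo $Q^{n+1}$,
\begin{multline}\label{loop}
\big\langle (Y(X_0)-X_0+1)\,G\big\rangle=\\
-\frac{Q\cosh(\epsilon/2)^{2g}}{2\pi i}\oint_\Gamma R(X_0,X)\,X^\ell\,
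\prod_{s=1}^rS(X_s,X)^{e_s}\,
\Big\langle\frac{Y(-X)^{2g}}{Y(X)}\,G\Big\rangle\,dX\,.
\end{multline}

As $\epsilon\rightarrow 0$, the factors $S(X_s,X)$ tend uniformly to 1.
Because of the factor $Q$, the induction hypothesis applies to the bracket
on the right side of \eqref{loop}. By \eqref{feq}, the coefficient of
$Q^n$ on the left side converges uniformly to the coefficient of $Q^n$ in
$$\big(\YY(X_0)-X_0+1\big)\prod_{s=1}^r\YY(X_s)^{e_s}\,.$$

Now set $X_0=X_s$. Since $X_s-1$ is invertible, the claim for $Q^n$ holds
for the vector $e$ if and only if it holds after $e_s$ is increased by 1.
The claim is trivial for $e=0$, and so holds for all $e\in\Z^r$.
\end{proof}

By the second equation of \eqref{moments},
$$\epsilon^2|\lambda|=\frac{1}{2\pi i}\oint_\Gamma\frac{(\log X)^2}{2}\,
\frac{Y'_\lambda(X)}{Y_\lambda(X)}\,dX$$
for small $\epsilon$. We apply Proposition \ref{factor} to
$Y(X_1)/Y(X_2)$, differentiate in $X_1$, and set $X_1=X_2$. Since
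$\delta\log\ZZ=\langle|\lambda|\rangle$, we conclude
\begin{equation}\label{dF}
\delta\FF=\frac{1}{2\pi i}\oint_\Gamma\frac{(\log X)^2}{2}\,
\frac{\YY'(X)}{\YY(X)}\,dX\,.
\end{equation}

\section{Solution of the functional equation}\label{solve}

\subsection{Theta identities}
Let $t$ be a small nonzero complex parameter, and let $p=t^2$. Define
$$D(z)=\prod_{m\geq 1}(1-t^{2m-1}z)(1-t^{2m-1}z^{-1})\,,\qquad
K=2\prod_{m\geq 1}(1+p^m)^2\,.$$
The symbol $\prod_\pm$ denotes the product over all choices of signs.

\begin{lem}\label{theta}
We have
\begin{align*}
D(-z)D(w)+D(z)D(-w)&=K\prod_{m\geq 1}\prod_\pm(1-p^{2m-1}z^{\pm1}w^{\pm1})\,,\\
D(-z)D(w)-D(z)D(-w)&=Ktz\prod_\pm\Big(1-\frac{w^{\pm1}}{z}\Big)
\prod_{m\geq 1}\prod_\pm(1-p^{2m}z^{\pm1}w^{\pm1})\,.
\end{align*}
\end{lem}

\begin{proof}
By the Jacobi triple product formula, the left sides multiplied by
$\prod_m(1-p^m)^2$ are
$$\sum_{r,s\in\Z}\big((-1)^s\pm(-1)^r\big)\,t^{r^2+s^2}z^rw^s\,.$$
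For the upper sign, only $(r,s)=(i+j,\,i-j)$ with $i,j\in\Z$ contribute.
The sum equals $2\,\theta_+(zw)\,\theta_+(z/w)$, where
$$\theta_+(y)=\sum_{i\in\Z}(-1)^ip^{i^2}y^i
=\prod_{m\geq 1}(1-p^{2m})\prod_\pm(1-p^{2m-1}y^{\pm1})\,.$$
For the lower sign, only $(r,s)=(i+j+1,\,i-j)$ contribute. The sum equals
$2tz\,\theta_-(zw)\,\theta_-(z/w)$, where
$$\theta_-(y)=\sum_{i\in\Z}(-1)^ip^{i(i+1)}y^i
=(1-y^{-1})\prod_{m\geq 1}(1-p^{2m})\prod_\pm(1-p^{2m}y^{\pm1})\,.$$
Division by $\prod_m(1-p^m)^2$ completes the proof.
\end{proof}

\subsection{Diagonalization}
For $j\geq 1$, let
$$\beta_j=\frac{t^j}{1-p^j}\ ,\qquad
\kappa_j=\frac{1-2gp^j+p^{2j}}{1-p^{2j}}\ .$$
The series $\gamma$ of \eqref{gamma} enters through the relation
\begin{equation}\label{bk}
\frac{\beta_j^2}{\kappa_j}=\gamma(p^j)\,.
\end{equation}
We set
\begin{equation}\label{defA}
A=2\log\Psi(p)=4\sum_{j\ \mathrm{odd}}\frac{\gamma(p^j)}{j}\ ,\qquad
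b_0=\frac{fA+\log K}{2}\ ,
\end{equation}
and define
\begin{align*}
x(z)&=fA+\log\frac{D(-z)}{D(z)}
=fA+2\sum_{j\ \mathrm{odd}}\frac{\beta_j}{j}\,(z^j+z^{-j})\,,\\
b(z)&=b_0-\log D(z)=b_0+\sum_{j\geq 1}\frac{\beta_j}{j}\,(z^j+z^{-j})\,.
\end{align*}
For small $t$, both functions are holomorphic on the annulus
$$\mathbb A=\{\,z\in\C\ |\ \tfrac14<|z|<4\,\}$$
and invariant under $z\mapsto z^{-1}$.

Let $|w|=1$, and let $|z|$ be near 3. Lemma \ref{theta} yields
\begin{align}
\log\frac{e^{x(z)}-e^{x(w)}}{tz}&=b(z)+b(w)
-\sum_{j\geq 1}\frac{w^j+w^{-j}}{j}\cdot
\frac{z^{-j}+p^{2j}z^j}{1-p^{2j}}\ ,\label{minus}\\
\log\big(e^{x(z)}+e^{x(w)}\big)&=b(z)+b(w)
-\sum_{j\geq 1}\frac{w^j+w^{-j}}{j}\cdot
\frac{p^j(z^j+z^{-j})}{1-p^{2j}}\ ,\label{plus}
\end{align}
for branches of the logarithms which are continuous in $z$ and $w$.

Let $\CT$ denote the average over the circle $|w|=1$, which extracts the
constant term in $w$. Let
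$$\nu(w)=\nu_0+\sum_{j\geq 1}\nu_j\,(w^j+w^{-j})$$
be holomorphic on $\mathbb A$. After multiplying \eqref{minus} and
\eqref{plus} by $\nu(w)$ and applying $\CT$, we obtain the functions
\begin{align*}
U_\nu(z)&=\nu_0\,b(z)+\CT(\nu b)
-2\sum_{j\geq 1}\frac{\nu_j}{j}\cdot\frac{z^{-j}+p^{2j}z^j}{1-p^{2j}}\ ,\\
V_\nu(z)&=\nu_0\,b(z)+\CT(\nu b)
-2\sum_{j\geq 1}\frac{\nu_j}{j}\cdot\frac{p^j(z^j+z^{-j})}{1-p^{2j}}\ .
\end{align*}
These series converge on all of $\mathbb A$ and satisfy
\begin{multline}\label{diag}
U_\nu(z)+U_\nu(z^{-1})-2g\,V_\nu(z)=\\
-2(g-1)\big(\nu_0\,b(z)+\CT(\nu b)\big)
-2\sum_{j\geq 1}\frac{\kappa_j\nu_j}{j}\,(z^j+z^{-j})\,.
\end{multline}

\subsection{The density}
Define $\rho(w)=1+\sum_{j\geq 1}\rho_j(w^j+w^{-j})$ by
$$\rho_j=\begin{cases}
-f\,\beta_j/\kappa_j&\text{if $j$ is odd,}\\
-(g-1)\,\beta_j/\kappa_j&\text{if $j$ is even.}
\end{cases}$$
For small $t$, the function $\rho$ is holomorphic on $\mathbb A$. By
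\eqref{bk} and \eqref{defA},
\begin{equation}\label{mean}
\CT(\rho x)=fA+4\sum_{j\ \mathrm{odd}}\frac{\beta_j\rho_j}{j}=0\,.
\end{equation}
From now on, $Q$ and $p$ are related by
\begin{equation}\label{change}
Q=\frac{p}{4^{g-1}\,\Phi(p)\,\Psi(p)^{2N}}\ ,
\end{equation}
a holomorphic change of coordinates near 0.

\begin{lem}\label{product}
The function $\eta(z)=tz\,e^{U_\rho(z)}$ on $\mathbb A$ satisfies
$$\eta(z)\,\eta(z^{-1})=Q\,e^{\ell x(z)}\,e^{2gV_\rho(z)}\,.$$
\end{lem}

\begin{proof}
We must show that \eqref{diag} for $\nu=\rho$ equals
$\ell x(z)+\log(Q/p)$. The coefficient of $z^j+z^{-j}$ in \eqref{diag} is
$2\ell\beta_j/j$ for odd $j$ and is 0 for even $j$. Hence, \eqref{diag}
differs from $\ell x(z)$ by the constant
$$-\ell fA-2(g-1)\big(b_0+\CT(\rho b)\big)\,.$$
By \eqref{bk} and \eqref{defA},
\begin{align*}
b_0+\CT(\rho b)&=2b_0-2f\sum_{j\ \mathrm{odd}}\frac{\gamma(p^j)}{j}
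-2(g-1)\sum_{j\ \mathrm{even}}\frac{\gamma(p^j)}{j}\\
&=\frac{fA}{2}+\log K-2(g-1)\sum_{j\ \mathrm{even}}\frac{\gamma(p^j)}{j}\ .
\end{align*}
The Lemma is therefore equivalent to
\begin{equation}\label{logQ}
\log\frac Qp=-f^2A-2(g-1)\log K
+4(g-1)^2\sum_{j\ \mathrm{even}}\frac{\gamma(p^j)}{j}\ .
\end{equation}
We have $f^2=(g-1)^2+N$ and
$$A-4\sum_{j\ \mathrm{even}}\frac{\gamma(p^j)}{j}
=4\sum_{m\geq 1}c_m\log(1+p^m)\,.$$
The right side of \eqref{logQ} thus equals
$$-NA-(g-1)\log 4-4(g-1)\sum_{m\geq 1}\big(1+(g-1)c_m\big)\log(1+p^m)\,.$$
By \eqref{cheb} and \eqref{change}, the latter is $\log(Q/p)$.
\end{proof}

\subsection{The solution}
As $t\rightarrow 0$, we have $e^{x(z)}-1=2t(z+z^{-1})+O(t^2)$ uniformly on
$\mathbb A$. For small $t$, therefore,
\begin{equation}\label{size}
|e^{x(w)}-1|<5|t|<|e^{x(z)}-1|\qquad\text{for }|w|=1,\ |z|=3\,,
\end{equation}
and the image of the circle $|z|=3$ under $e^{x(z)}$ winds once around 1
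in the positive direction.

For $|X-1|>5|t|$, define
$$y(X)=(X-1)\,\exp\CT\left(\rho(w)\,
\log\Big(1-\frac{e^{x(w)}-1}{X-1}\Big)\right)$$
with the principal branch of the logarithm. The function $y$ is
holomorphic in $(X,t)$, including at $t=0$, and has no zeros. Since $\rho$
and $x$ are invariant under $(t,w)\mapsto(-t,-w)$, the function $y$ is
even in $t$. So $y$ has a Taylor expansion in $Q$ with coefficients
holomorphic on $\C\setminus\{1\}$.

\begin{prop}\label{solution}
The Taylor expansion of $y(X)$ in $Q$ is $\YY(X)$.
\end{prop}

\begin{proof}
By uniqueness, we need only check that $y$ satisfies \eqref{feq} for fixed
$X_0$ and $\Gamma$ and for all small $t\neq 0$. The difference $y(X)-X$ is
bounded at infinity, and $y(0)=-1$ by \eqref{mean}. Hence, \eqref{cauchy}
applies, and \eqref{feq} is equivalent to
\begin{equation}\label{vanish}
\oint_\Gamma R(X_0,X)
\left(y(X)+Q\,\frac{X^\ell\,y(-X)^{2g}}{y(X)}\right)dX=0\,.
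\end{equation}

By \eqref{size}, we may replace $\Gamma$ by the image of $|z|=3$ under
$X=e^{x(z)}$. For $|z|$ near 3, equations \eqref{minus} and \eqref{plus}
give
\begin{equation}\label{yz}
y\big(e^{x(z)}\big)=\eta(z)\,,\qquad y\big(-e^{x(z)}\big)=-e^{V_\rho(z)}\,.
\end{equation}
The branches of the logarithms play no role here since $\CT(\rho)=1$. By
Lemma \ref{product}, the integral \eqref{vanish} becomes
$$\oint_{|z|=3}R\big(X_0,e^{x(z)}\big)\,
\big(\eta(z)+\eta(z^{-1})\big)\,d\big(e^{x(z)}\big)\,.$$
For small $t$, the integrand is a holomorphic 1-form on $\mathbb A$, so the
contour can be moved to $|z|=1$. The involution $z\mapsto z^{-1}$ preserves
the form and reverses the orientation of the unit circle. The integral
therefore vanishes.
\end{proof}

Since $y'(X)/y(X)=\CT\big(\rho/(X-e^{x})\big)$, formula \eqref{dF} and
Proposition \ref{solution} yield
\begin{equation}\label{second}
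\delta\FF=\frac12\CT(\rho\,x^2)\,.
\end{equation}

\section{Calculation of $\PP(Q)$}\label{final}

\subsection{Variation of the density}
We do not evaluate \eqref{second} directly. The next derivative is much
simpler.

\begin{prop}\label{key}
We have $\delta^2\FF=A$.
\end{prop}

\begin{proof}
Via \eqref{change}, we view $\delta$ as a vector field in $t$, acting on
$\rho(w)$ and $x(w)$ with $w$ fixed. Since $\delta\rho$ has no constant
term,
$$\delta\rho=w\,\sigma'(w)\,,\qquad
\sigma(w)=\sum_{j\geq 1}\frac{\delta\rho_j}{j}\,(w^j-w^{-j})\,.$$
The function
$$\nu(w)=\rho(w)\,\delta x(w)-\sigma(w)\,w\,x'(w)$$
is holomorphic on $\mathbb A$ and invariant under $w\mapsto w^{-1}$. Let
$\varphi$ be independent of $t$ and holomorphic near the image of the unit
circle under $x$. Integration by parts gives
\begin{equation}\label{parts}
\delta\CT\big(\rho\,\varphi(x)\big)=\CT\big(\nu\,\varphi'(x)\big)\,.
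\end{equation}
The choice $\varphi(x)=x$ shows $\nu_0=0$ by \eqref{mean}. The choice
$\varphi(x)=x^2/2$ then shows, by \eqref{second},
\begin{equation}\label{nux}
\delta^2\FF=\CT(\nu x)=4\sum_{j\ \mathrm{odd}}\frac{\beta_j\nu_j}{j}\ .
\end{equation}

To find the coefficients $\nu_j$, we differentiate Lemma \ref{product}.
For fixed $X$, equation \eqref{parts} and the vanishing of $\nu_0$ imply
\begin{equation}\label{dy}
\delta\log y(\pm X)=\CT\left(\nu\,\frac{\mp e^{x}}{X\mp e^{x}}\right)
=-\CT\left(\nu\,\frac{X}{X\mp e^{x}}\right).
\end{equation}
Consider the meromorphic vector fields
$$\frac{d}{dx}=\frac{1}{x'(z)}\,\frac{\partial}{\partial z}\ ,\qquad
\nabla=\delta-\big(\delta x(z)\big)\,\frac{d}{dx}$$
in the variables $(t,z)$. Both are invariant under $z\mapsto z^{-1}$, and
$$\nabla x=0\,,\qquad \nabla\log Q=1\,.$$
In other words, $\nabla$ is the derivative $\delta$ with $X=e^{x(z)}$ held
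fixed. By \eqref{yz} and the definitions of $U_\nu$ and $V_\nu$, the two
cases of \eqref{dy} are
$$\nabla\log\eta=-\frac{dU_\nu}{dx}\ ,\qquad
\nabla V_\rho=-\frac{dV_\nu}{dx}\ .$$
These equations hold for $|z|$ near 3, and hence on all of $\mathbb A$ by
analytic continuation.

Applying $\nabla\log$ to Lemma \ref{product}, we obtain
$$\frac{d}{dx}\Big(U_\nu(z)+U_\nu(z^{-1})-2g\,V_\nu(z)\Big)=-1\,.$$
So \eqref{diag} differs from $-x(z)$ by a constant. Comparing the
coefficients of $z^j$ gives $\kappa_j\nu_j=\beta_j$ for odd $j$. By
\eqref{nux} and \eqref{bk},
$$\delta^2\FF=4\sum_{j\ \mathrm{odd}}\frac{\gamma(p^j)}{j}\ ,$$
which is $A$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{twisted}}
Propositions \ref{lead} and \ref{key} together give
$$\log\PP(Q)=2A=4\log\Psi(p)$$
under the change of variables \eqref{change}. We have proven the product
formula of Theorem \ref{twisted}. Theorem \ref{main} is the case $\ell=0$.

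By \eqref{FB} and Lagrange inversion,
$$\sum_{\substack{k\mid n\\ n/k\ \mathrm{odd}}}k^3B_k
=n\,\Coeff_{Q^n}[A]
=\Coeff_{p^n}\left[\big(4^{g-1}\Phi\,\Psi^{2N}\big)^n\,p\frac{dA}{dp}\right].$$
Since
$$p\frac{dA}{dp}=4\sum_{m\geq 1}\frac{m\,c_m\,p^m}{1-p^{2m}}\ ,$$
M\"obius inversion over the odd integers yields \eqref{lagrange}. \qed

\subsection{Proof of Theorem \ref{nature}}
Let $g\geq 2$. Write $g=\cosh(u_0)$ with $u_0>0$, and let $p_0=e^{-u_0}$.

\vspace{10pt}
\noindent{\em Linear equations.}
\vspace{10pt}

The only pole of $\gamma$ in the open unit disk is a simple pole at $p_0$.
Let $\mathcal M$ be the field of meromorphic functions on the disk
$|p|<\sqrt{p_0}$. On this disk, the series $\sum_{j\geq 2}\gamma(p^j)/j$
has holomorphic terms and converges absolutely and locally uniformly. By
\eqref{defA}, we see that $A\in\mathcal M$, with a single simple pole at
$p_0$. By \eqref{logQ},
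$$Q=p\,e^{J(p)}\,e^{-f^2A(p)}$$
with $J$ holomorphic on the disk. Since $f>0$, the function $Q$ has an
essential singularity at $p_0$. A root of a nonzero polynomial over
$\mathcal M$ is bounded by a power of $|p-p_0|^{-1}$ near $p_0$. Hence,
$Q$ is transcendental over $\mathcal M$.

On the other hand, $d\log Q/dp$ is a nonzero element of $\mathcal M$. The
derivation $\delta$ therefore preserves $\mathcal M$. Since $\PP=e^{2A}$,
we have $\delta^k\PP/\PP\in\mathcal M$ for all $k\geq 0$.

Suppose $\PP$ satisfies a nontrivial linear differential equation over
$\C[Q]$. By differentiating, we may assume the equation is homogeneous.
After multiplication by a power of $Q$, the equation takes the form
$$\sum_i Q^i\,E_i(\delta)\,\PP=0$$
for polynomials $E_i$ with constant coefficients, not all zero. Divide by
$\PP$ and continue analytically in $p$. By the transcendence of $Q$, we
must have $E_i(\delta)\,\PP=0$ for every $i$. Then $\PP$ is a polynomial
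in $Q$. Since $\PP=1+2\cdot4^gQ+\cdots$, the element
$\delta\PP/\PP\in\mathcal M$ is a nonconstant rational function of $Q$.
The transcendence of $Q$ is contradicted.

Every algebraic function satisfies a linear differential equation over
$\C[Q]$, so $\PP$ is not algebraic.

\vspace{10pt}
\noindent{\em Algebraic equations.}
\vspace{10pt}

We use the heat equation, as is done for the six-vertex model in
\cite{EZ}. Let
$$\vartheta(u,p)=\sum_{k\in\Z}(-1)^kp^{k(k+1)/2}e^{(k+1/2)u}\,,\qquad
\Lambda(u,p)=\sum_{m\geq 1}\frac{m\cosh(mu)\,p^m}{1-p^m}\ .$$
By the triple product formula,
$$-\partial_u^2\log\vartheta=\frac{1}{4\sinh^2(u/2)}+2\Lambda(u,p)\,.$$
The right side differs from the Weierstrass function $\wp(u)$ by a
function of $p$ alone. Since $\wp'''=12\wp\wp'$, the $\C$-algebra generated
by $\vartheta$ and all of its derivatives in $u$ has finite transcendence
degree. The algebra is preserved by $p\,\partial_p$ because of the heat
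equation
$$2p\,\partial_p\vartheta=\partial_u^2\vartheta-\tfrac14\vartheta\,.$$
After setting $u=u_0$ and passing to fractions, we obtain a differential
field of functions of $p$ which has finite transcendence degree and
contains $\Lambda(u_0,p)$. Hence, $\Lambda(u_0,p)$ is differentially
algebraic. So is $\Lambda(0,p)$, by Ramanujan's differential equations for
the Eisenstein series.

By \eqref{cheb} and the relation $T_m(g)=\cosh(mu_0)$,
\begin{align*}
p\frac{d}{dp}\log\Phi&=4(g-1)\big(\Lambda(u_0,p)-2\Lambda(u_0,p^2)\big)\,,\\
p\frac{d}{dp}\log\Psi&=\frac{2}{g-1}\big(\Lambda(u_0,p)-\Lambda(u_0,p^2)
-\Lambda(0,p)+\Lambda(0,p^2)\big)\,.
\end{align*}
Differentially algebraic germs are closed under field operations,
integration, composition, and compositional inversion. Therefore, $\Phi$,
$\Psi$, and the inverse of the change of variables \eqref{change} are
differentially algebraic. By Theorem \ref{twisted}, so is $\PP(Q)$. \qed

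\end{document}
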